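# The twisting index in families of semitoric systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The twisting index is one of the five invariants by which Pelayo and Vũ Ngọc classified simple semitoric systems. Alonso, Hohloch and Palmer described it through the regular fibers near a focus-focus point. They also determined it for a one-parameter family with two such points, along which it is constant.

We first express the twisting index of an arbitrary simple semitoric system through a single homoclinic orbit. We deduce that it *must* change when a focus-focus point travels between two generic Hamiltonian-Hopf bifurcations on opposite sides of the momentum image, unless a slope of the Duistermaat–Heckman function is $0$ or $-1$. We also show that any two simple semitoric systems with the same polygon invariant are joined by a family of such systems. We then compute the twisting index in closed form for the whole six-parameter family of generalized coupled angular momenta, and we give explicit systems with any number of focus-focus points and arbitrary twisting index.

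## 1. Introduction

A semitoric system is a four-dimensional integrable system $(M,\omega,F=(L,H))$ with mild singularities in which $L$ generates a circle action. Unlike a toric system, it may have focus-focus points. Pelayo & Vũ Ngọc [PV1, PV2] classified the simple ones by five invariants: the number of focus-focus points, a polygon, the heights, the Taylor series, and the twisting index. Palmer & Pelayo & Tang [PPT] removed the assumption of simplicity.

Many explicit semitoric systems are now available, see Hohloch & Palmer [HP], Le Floch & Palmer [LFP1, LFP2], and the recent examples of Mura [Mu] with any even number of focus-focus points. Few of their twisting indices are known. Alonso & Dullin & Hohloch [ADH1, ADH2] treated two families with one focus-focus point, and Alonso & Hohloch & Palmer [AHP] treated a one-parameter family with two. The computation in [AHP] expands elliptic integrals and then compares a plot of the truncated expansion with the candidate polygons. The index found there does not depend on the parameter, and the authors leave open whether it can change in other families.

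This paper does four things:

1. It gives a formula for the twisting index that needs neither action integrals nor Eliasson's normal form (Theorem 1.1).
2. It extends the computation of [AHP] from one parameter to all six, by an exact argument (Theorem 1.2).
3. It shows that the twisting index is often forced to change in a family, and that it never obstructs a deformation (Theorems 1.3 and 1.5).
4. It realizes arbitrary twisting indices by explicit Hamiltonians (Theorem 1.4).

### 1.1. Main results

Let $m$ be a focus-focus point of a simple semitoric system, and let $\lambda=L(m)$. We use the following notation, which is explained in Sections 2 and 3.

- $\Delta$ is a representative of the polygon invariant, $(L,\mu)$ is its generalized toric momentum map, and $\varepsilon=\pm1$ is its cut direction at $m$.
- $a_-^\Delta$ and $a_+^\Delta$ are the slopes of the lower and upper boundary of $\Delta$ just to the right of $\lambda$. Their difference $n=a_+^\Delta-a_-^\Delta$ is the right derivative at $\lambda$ of the Duistermaat–Heckman function of $L$.
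- $S^\Delta$ is the regularized action, and $\Theta^\Delta=\partial_lS^\Delta(0)+\pi/2$. The twisting index is $\kappa^\Delta=\lfloor\Theta^\Delta/2\pi\rfloor$.
- $\Theta=\Theta^\Delta-2\pi a_-^\Delta$ does not depend on $\Delta$. We call it the *twisting angle* of $m$.
- $b$ is the number for which the flow of $H-bL$ has real eigenvalues at $m$, and $\gamma$ is any nonconstant trajectory of $H-bL$ in the fiber of $m$.
- $Z$ is the level $L^{-1}(\lambda)$ without its fixed points, and $D_\pm\subset Z/\mathbb S^1$ is the set where $\pm(H-H(m))>0$.
- $\alpha$ is an *admissible* connection form on $Z$, that is, one which is the standard flat connection near $m$.

**Theorem 1.1.** *Let $\gamma_\Delta\colon[0,2\pi]\to Z$ be a trajectory of $\mu$ on which $\varepsilon(H-H(m))<0$. Let $D\subset Z/\mathbb S^1$ be the region between the images of $\gamma_\Delta$ and $\gamma$. Then*
$$\Theta^\Delta=\int_{\gamma_\Delta}\alpha-\int_\gamma\alpha+\varepsilon\int_D d\alpha+\frac{1-\varepsilon}{2}\,\pi. \tag{1.1}$$
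*In particular, if no fixed point of the circle action in $L^{-1}(\lambda)$ has $H<H(m)$, then for every $\Delta$*
$$\kappa^\Delta=\left\lfloor a_-^\Delta+\frac1{2\pi}\left(\int_{D_-}d\alpha-\int_\gamma\alpha\right)\right\rfloor .$$

It is known that the twisting index is the integer part of a real Taylor coefficient; see [PPT], [Al], [LFV, Proposition 2.14] and [AHP, Theorem 1.1]. Modulo $2\pi$, this coefficient was computed along the trajectory $\gamma$ in [PV3, LFPe], following [V1]. Reducing modulo $2\pi$ discards exactly the twisting index, and Theorem 1.1 recovers it. Splitting a rotation angle into a line integral and a curvature integral is an idea of Montgomery [Mo]. Similar one-forms are used to study monodromy in [EGMS].

Next we consider the generalized coupled angular momenta of [HP]. Let $0<R_1<R_2$, let $M=\mathbb S^2\times\mathbb S^2$ with $\omega=-(R_1\omega_{\mathbb S^2}\oplus R_2\omega_{\mathbb S^2})$, and let
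$$L=R_1z_1+R_2z_2,\qquad H=t_1z_1+t_2z_2+t_3(x_1x_2+y_1y_2)+t_4z_1z_2. \tag{1.2}$$
Write $m_1=\mathcal N\times\mathcal S$ and $m_2=\mathcal S\times\mathcal N$, where $\mathcal N,\mathcal S$ are the poles. For $r=1,2$ put
$$e_r=(R_1+R_2)t_4+(-1)^{r-1}(R_1t_2-R_2t_1),\qquad d_r=4R_1R_2t_3^2-e_r^2 .$$

**Theorem 1.2.** *Suppose that (1.2) is semitoric; this holds for instance if $t_3\ne0$, $|t_4|\le|t_3|$ and $d_1d_2\neq0$. Then $m_r$ is focus-focus exactly when $d_r>0$, and its twisting angle is*
$$\Theta_r=(-1)^{r-1}\operatorname{arccot}\frac{(R_1+R_2)e_r-4R_1R_2t_4}{(R_2-R_1)\sqrt{d_r}},$$
*where $\operatorname{arccot}$ takes values in $]0,\pi[$. Hence, on representatives with $a_-^\Delta=0$ at the point in question, $m_1$ has twisting index $0$ and $m_2$ has twisting index $-1$.*

This contains [AHP, Theorem 1.3], see Remark 6.2. In this family $n=0$ at $m_1$ and $n=-1$ at $m_2$. The next theorem shows that these are the only two slopes for which the index can stay constant through a generic transition. The terms *Hopf minimum* and *Hopf maximum* refer to the usual non-degeneracy condition for a supercritical Hamiltonian-Hopf bifurcation (Definition 2.3).

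**Theorem 1.3.** *Let $H_t$, $t^-\le t\le t^+$, be a smooth family of invariant functions. Suppose that $(M,\omega,(L,H_t))$ is simple semitoric with a focus-focus point at $m$ for $t^-<t<t^+$. Suppose also that $m$ is a Hopf minimum at one end of the interval and a Hopf maximum at the other.*

*Then $n$ and $a_-^\Delta$ are integers. The twisting angle is continuous in $t$, and it tends to $0$ at the minimum and to $(2n+1)\pi$ at the maximum. Consequently $\kappa^\Delta-a_-^\Delta$ takes all the values $0,\dots,n$ if $n\ge0$, and all the values $n,\dots,-1$ if $n<0$. In particular, the twisting index invariant is not constant if $n\notin\{0,-1\}$.*

These hypotheses describe the semitoric transition families of [LFP1] whose members are simple and whose two bifurcations are non-degenerate. The total change of the twisting angle depends only on the circle action.

For the explicit examples, fix $n_0\in\mathbb Z$ and real numbers $l_-<\lambda_1<\dots<\lambda_N<l_+$. Put
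$$\rho_0(l)=n_0l+C,\qquad \rho_r(l)=\rho_{r-1}(l)-(l-\lambda_r),$$
with $C$ chosen so that all $\rho_k$ are positive on $[l_-,l_+]$. The polygon
$$\Delta_0=\{(l,P): l_-\le l\le l_+,\ 0\le P\le\min_k\rho_k(l)\}$$
is Delzant. Let $M_0$ be its toric manifold, with $\omega=dL\wedge d\theta+dP\wedge d\phi$, and let $m_r$ be the vertex over $\lambda_r$. The functions
$$B=\prod_{k=0}^N(\rho_k(L)-P),\qquad X=\sqrt{PB}\,e^{i\phi}$$
are smooth on $M_0$, because $X$ is a multiple of a monomial in Delzant's coordinates and their conjugates.

**Theorem 1.4.**

1. *Let $g$ be a polynomial vanishing at $\lambda_1,\dots,\lambda_N$, and let*
$$H=\frac{2\operatorname{Re}X-g(L)B}{P+B}.$$
*Then $(L,H)$ is simple semitoric on $M_0$ with focus-focus points $m_1,\dots,m_N$. The polygon $\Delta_0$ with upward cuts represents its polygon invariant, and*
$$\Theta_r^{\Delta_0}=\left(n_0-r+\tfrac12\right)\pi+g'(\lambda_r)\int_0^{\rho_r(\lambda_r)}\sqrt{B(\lambda_r,P)/P}\;dP .$$
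*Every tuple of twisting indices in $\mathbb Z^N$ occurs for some $g$ of degree less than $2N$.*

2. *On $\mathbb S^2\times\mathbb S^2$ with $(R_1,R_2)=(1,2)$, let $H=x_1x_2+y_1y_2+g(L)z_1$, where $g$ is a polynomial with $g(\pm1)=0$. Then $(L,H)$ is simple semitoric with focus-focus points $m_1,m_2$, and*
$$\Theta_1=\tfrac\pi2+8\ln(1+\sqrt2)\,g'(-1),\qquad \Theta_2=-\tfrac\pi2-8\ln(1+\sqrt2)\,g'(1).$$
*Every pair of twisting indices occurs for a polynomial $H$ of degree at most four.*

3. *Let $n\in\mathbb Z$, $N=1$, $\lambda_1=0$ and $\rho_1(l)=1+nl$. The family $H_s=\operatorname{Re}X-sP$, $-1\le s\le1$, on $M_0$ satisfies the hypotheses of Theorem 1.3, and*
$$\Theta=(2n+1)\arccos s .$$

In item 3 the index takes exactly the values listed in Theorem 1.3, so that theorem is sharp for every $n$. The use of the monomial $X$ follows [LFP1, Mu]. In item 1 we pull back functions from $\mathbb{CP}^1$, as in the fibrations of Auroux [Au]. We know of no earlier explicit family realizing all twisting indices.

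**Theorem 1.5.** *Any two simple semitoric systems with the same polygon invariant are isomorphic to the two ends of a smooth family $(M,\omega,(L,H_t))$, $0\le t\le1$, of simple semitoric systems.*

Conversely, on a compact manifold the polygon invariant is constant in such a family [LFP1]. There are two close earlier results. By [LFP2, Theorem 4.15], systems with the same polygon have isomorphic circle actions. Kane & Palmer & Pelayo [KPP] connect systems in a moduli space in which the manifold may vary, but only within one twisting index class.

### 1.2. Impact and future applications

For compact simple systems, Theorem 1.5 and its converse show that the polygon is the only invariant preserved by deformations of $H$. Theorem 1.1 reduces the twisting index of a concrete system to integrals on one level of $L$, and these are elementary for the family (1.2). We do not treat fibers with several focus-focus points, nor the other Taylor coefficients.

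**Structure of the article.** Sections 2 and 3 contain the local preliminaries and the invariants. Theorem 1.1 is proved in Section 4, Theorems 1.3 and 1.5 in Section 5, and Theorems 1.2 and 1.4 in Section 6.

## 2. Preliminaries

### 2.1. Singular points

Throughout, $(M,\omega)$ is connected and four-dimensional, and $\omega(\mathcal X_f,\cdot)=-df$. The function $L$ is proper and generates an effective action of $\mathbb S^1=\mathbb R/2\pi\mathbb Z$, and $H$ is invariant. Reduced spaces are oriented by their symplectic forms.

We use the following standard criteria for non-degeneracy (see [HP, LFP1]).

- **(C1)** A point with trivial stabilizer is singular for $F$ exactly when it is critical for the reduced Hamiltonian. It is elliptic-regular if the reduced Hessian is definite.
- **(C2)** A point of a fixed surface $\Sigma$ is elliptic-regular if it is regular for $H|_\Sigma$. It is elliptic-elliptic if it is critical for $H|_\Sigma$ with definite Hessian.
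- **(C3)** A fixed point with weights $\pm(1,1)$ is elliptic-elliptic if $d^2H$ is not a multiple of $d^2L$ there.

### 2.2. Standard charts

Let $m$ be a fixed point with weights $(1,-1)$, such as a focus-focus point, and let $\lambda=L(m)$. A *standard chart* is a chart $(q,p)\in\mathbb C^2$ centered at $m$ in which
$$\omega=\operatorname{Re}(d\bar p\wedge dq),\qquad L-\lambda=\operatorname{Im}(\bar qp).$$
The circle then acts by scalar multiplication. Write $r^2=|q|^2+|p|^2$.

Near $m$, the set $Z$ consists of the points $e^{i\psi}(x,y)$ with $(x,y)\in\mathbb R^2\setminus\{0\}$, and $d\psi$ is a well-defined form on it. The punctured real plane is a symplectic double cover of $Z/\mathbb S^1$ near $m$. The reduced flow of $H$ lifts to the flow of the even function
$$h(x,y)=H(x,y)-H(m).$$

Since $H$ is invariant, it is even, and
$$H=H(m)+b(L-\lambda)+H_2+O(r^4), \tag{2.1}$$
where $b\in\mathbb R$ and $H_2$ is a real combination of $|q|^2$, $|p|^2$ and $\operatorname{Re}(\bar qp)$.

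**Lemma 2.1.** *The point $m$ is focus-focus, degenerate or elliptic-elliptic according as $\det d^2h(0)$ is negative, zero or positive. In the first case, $b$ is the number defined in Section 1.1. Moreover $d\psi(\mathcal X_{H-bL})=O(r^2)$ on $Z$, uniformly in compact smooth families of functions $H$.*

*Proof.* The field $\mathcal X_{H_2}$ is a real $2\times2$ matrix acting on $\mathbb C^2$. Its eigenvalues are $\pm\nu$, where $\nu^2=-\det d^2h(0)$. So the linearization of $\mathcal X_{H-cL}$ has eigenvalues $\pm\nu\pm i(b-c)$, which gives the first two claims.

The field $\mathcal X_{H_2}$ is tangent to the planes $\psi=\mathrm{const}$. The remainder in (2.1) contributes a field of size $O(r^3)$, and $|d\psi|=1/r$. ∎

An invariant one-form $\alpha$ on $Z$ is *admissible* if $\alpha(\mathcal X_L)=1$ and $\alpha=d\psi$ near $m$ in some standard chart. Such forms exist by an invariant partition of unity. The form $d\alpha$ descends to $Z/\mathbb S^1$ and vanishes near $m$.

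**Lemma 2.2.** *The difference of two admissible forms descends to $Z/\mathbb S^1$ and is bounded near $m$.*

*Proof.* The difference is invariant and vanishes on $\mathcal X_L$, so it descends.

Let $\varphi=A+O(r^2)$ be the transition map between two standard charts. The map $A$ is complex linear and preserves $\operatorname{Im}(\bar qp)$. Hence $A\in U(1)\cdot SL(2,\mathbb R)$, and $A$ preserves $d\psi$.

The form $d\psi$ is the restriction of $\tilde\alpha=\operatorname{Im}(\bar q\,dq+\bar p\,dp)/r^2$, whose coefficients are homogeneous of degree $-1$. Therefore $\varphi^*\tilde\alpha-A^*\tilde\alpha$ is bounded. ∎

**Definition 2.3** (compare [vdM])**.** The point $m$ is a *Hopf minimum* of $H$ if, in some standard chart, $d^2h(0)$ is positive semidefinite of rank one and the quartic term of $h$ is positive definite on its kernel. It is a *Hopf maximum* if it is a Hopf minimum of $-H$.

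## 3. Semitoric systems

The integrable system $F=(L,H)$ is *semitoric* if all its singular points are non-degenerate without hyperbolic components. It is *simple* if no level of $L$ contains two focus-focus points. An isomorphism is a symplectomorphism pulling $(L',H')$ back to $(L,f(L,H))$, where $f$ is smooth and $\partial_Hf>0$. The facts recalled in this section are from [V1, V2, PV1, PV2], with the conventions of [AHP].

Let the system be simple, and let $m$ be a focus-focus point. The fibers of $F$ and of $L$ are connected, and hence so are the sets $\{L=\lambda,\ \pm(H-H(m))>0\}$. The fiber of $m$ consists of $m$ and one free orbit of $\mathbb S^1\times\mathbb R$. The minimum and the maximum of $H$ on $L^{-1}(\lambda)$ are each attained on a single $\mathbb S^1$-orbit. All other fibers in $L^{-1}(\lambda)$ are regular tori.

### 3.1. The polygon and height invariants

Cut $F(M)$ along a vertical ray from each focus-focus value, upwards if $\varepsilon=1$ and downwards if $\varepsilon=-1$. There is a continuous function $\mu$ of $(L,H)$, increasing in $H$, such that $(L,\mu)$ is smooth and generates an effective $\mathbb T^2$-action away from the cuts. Its image $\Delta$ is a convex polygon. The vertical slice of $\Delta$ over $l$ has length $\frac1{2\pi}\operatorname{area}(L^{-1}(l)/\mathbb S^1)$.

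The *polygon invariant* is the class of $\Delta$, together with the abscissae and directions of the cuts, modulo these choices. Between consecutive focus-focus levels, two choices of $\mu$ differ by $kL+\mathrm{const}$ with $k\in\mathbb Z$. The *height* of $m$ is $\mu(m)-\min_{L^{-1}(\lambda)}\mu$.

### 3.2. The Taylor series and twisting index invariants

By Eliasson's theorem there are a standard chart and a function $J$ of $(L,H)$, with $\partial_HJ>0$, such that $J=\operatorname{Re}(\bar qp)$ near $m$. Let $z=l+ij$ denote the value of $\Phi=(L-\lambda)+iJ$. Near the fiber of $m$, write $\mu=I_\Delta\circ\Phi$. The function
$$S^\Delta(z)=2\pi I_\Delta(z)-2\pi I_\Delta(0)+\operatorname{Im}(z\log z-z) \tag{3.1}$$
is smooth near $0$. Here $\log$ is cut along the chosen ray and is the principal branch on $\operatorname{Re}z>0$.

The *Taylor series invariant* is the Taylor series of $S^\Delta$ modulo $2\pi\mathbb Z\,l$. By [AHP, Theorem 1.1(3)], the *twisting index* $\kappa^\Delta$ is the integer for which
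$$\partial_lS^\Delta(0)-2\pi\kappa^\Delta\in[-\tfrac\pi2,\tfrac{3\pi}2[\,.$$
Equivalently, $\kappa^\Delta=\lfloor\Theta^\Delta/2\pi\rfloor$.

A change of $\Delta$ adds some $kL+\mathrm{const}$ to $\mu$ just to the right of $\lambda$. It therefore adds $2\pi k$ to $\Theta^\Delta$ and $k$ to $a_\pm^\Delta$. So $\Theta$ and $\kappa^\Delta-a_-^\Delta$ do not depend on $\Delta$.

### 3.3. The classification

**Theorem 3.1** ([PV1, PV2], see also [PPT])**.** *Two simple semitoric systems are isomorphic if they share a representative $\Delta$ with its cuts, the heights, and the Taylor series of all the functions $S^\Delta$. For a given polygon invariant, the heights can be prescribed arbitrarily, each strictly between $0$ and the length of the corresponding slice of $\Delta$.*

## 4. A homoclinic interpretation of the twisting index

### 4.1. The general formula

*Proof of Theorem 1.1.* Suppose first that $\alpha=d\psi$ near $m$ in Eliasson's chart. There $\mathcal X_J=x\partial_x-y\partial_y$ on $Z$, so the invariant function $\alpha(\mathcal X_J)$ vanishes near $m$.

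On the fiber of $m$, the field $\mathcal X_J$ is a constant combination of $\mathcal X_H$ and $\mathcal X_L$. The coefficient of $\mathcal X_H$ is positive, and the combination has real eigenvalues at $m$. So it is a positive multiple of $\mathcal X_{H-bL}$, and $\gamma$ is a reparametrized trajectory of $J$.

For small $j$ with $\varepsilon j<0$, let $\gamma^j$ be a trajectory of $\mu$, of duration $2\pi$, in the torus $\Phi^{-1}(ij)\subset Z$. On this torus
$$2\pi\mathcal X_\mu=\tau_1\mathcal X_L+\tau_2\mathcal X_J,\qquad \tau_1=2\pi\,\partial_lI_\Delta,\qquad \tau_2=2\pi\,\partial_jI_\Delta>0 .$$
Since $\arg(ij)=-\varepsilon\pi/2$, formula (3.1) gives $\tau_1=\partial_lS^\Delta(ij)+\varepsilon\pi/2$. The loop $\gamma^j$ projects bijectively onto the circle $\Phi^{-1}(ij)/\mathbb S^1$. Hence
$$\int_{\gamma^j}\alpha=\tau_1+\oint\alpha(\mathcal X_J)\,dt,$$
where the last integral runs over one period of the reduced flow of $J$.

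The integrand vanishes near $m$. Away from $m$, the reduced circles converge smoothly to the image of $\gamma$. Therefore
$$\lim_{j\to0}\int_{\gamma^j}\alpha=\Theta^\Delta-\frac{1-\varepsilon}2\pi+\int_\gamma\alpha. \tag{4.1}$$

Let $D^j$ be the region between the images of $\gamma_\Delta$ and $\gamma^j$. Take a path in $Z$ from $\gamma_\Delta$ to $\gamma^j$ along which $\mu$ is strictly monotone. The trajectories of $\mu$ through this path sweep out a cylinder over $D^j$. The reduced form is $d\mu\wedge dt$, where $t$ is the time along these trajectories. Stokes' theorem gives
$$\int_{\gamma^j}\alpha-\int_{\gamma_\Delta}\alpha=\varepsilon\int_{D^j}d\alpha .$$
Together with (4.1), this proves (1.1) for our choice of $\alpha$.

Any other admissible form is $\alpha+\beta$ with $\beta$ as in Lemma 2.2. The curve $\gamma$ has finite length, so $\int_\gamma\beta$ converges. Apply Stokes' theorem to $\beta$ on $D\setminus\{r<\delta\}$. The boundary arc in $\{r=\delta\}$ contributes $O(\delta)$, so
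$$\varepsilon\int_Dd\beta=\int_\gamma\beta-\int_{\gamma_\Delta}\beta .$$
Thus the right-hand side of (1.1) does not change. The last assertion of the theorem follows from item 1 of the next corollary. ∎

**Corollary 4.1.**

1. *If $L^{-1}(\lambda)$ has no fixed point with $H<H(m)$, then $\Theta=\int_{D_-}d\alpha-\int_\gamma\alpha$. In this case, replacing $L$ by $-L$ replaces $\Theta$ by $-\Theta$.*
2. *If it has no fixed point with $H>H(m)$, then $\Theta=(2n+1)\pi-\int_{D_+}d\alpha-\int_\gamma\alpha$.*
3. *If the action on $L^{-1}(\lambda)\setminus\{m\}$ is free, then $a_\pm^\Delta$ and $n$ are integers.*

*Proof.* For item 1, take $\varepsilon=1$ in (1.1) and place $\gamma_\Delta$ on the orbit where $H|_Z$ is minimal. The function $\mu-a_-^\Delta L$ has a local minimum along this orbit, so $\mathcal X_\mu=a_-^\Delta\mathcal X_L$ there. Hence $\int_{\gamma_\Delta}\alpha=2\pi a_-^\Delta$.

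For $-L$, the chart $(\bar q,\bar p)$ is standard and $-\alpha$ is admissible, while $\gamma$ and $D_-$ are unchanged. This gives the change of sign.

Item 2 follows in the same way, with $\varepsilon=-1$ and the maximal orbit.

If these two orbits are free, the $2\pi$-periodicity of $\mathcal X_\mu=a_\pm^\Delta\mathcal X_L$ forces $a_\pm^\Delta\in\mathbb Z$ for the respective cut direction. Other representatives change $a_\pm^\Delta$ by integers. ∎

### 4.2. Systems on toric manifolds

Let $M$ be toric, with $\omega=dL\wedge d\theta+dP\wedge d\phi$. Suppose that the slice $\{L=\lambda\}$ of its Delzant polygon runs from an interior point of an edge in $\{P=0\}$ up to a vertex $m$. Suppose that the edges at $m$ have integer slopes $n+1$ and $n$. Put $l=L-\lambda$ and $u=P(m)-P$.

Delzant's coordinates $w_1,w_2$ at $m$, with arguments $\phi_1,\phi_2$, satisfy
$$\tfrac12|w_1|^2=u+(n+1)l,\qquad \tfrac12|w_2|^2=u+nl,\qquad \theta=(n+1)\phi_1+n\phi_2,\qquad \phi=-\phi_1-\phi_2 .$$
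Setting $w_1=(q-ip)/\sqrt2$ and $\bar w_2=(q+ip)/\sqrt2$ defines a standard chart. In it we have, on $Z$,
$$d\psi=\tfrac12(d\phi_1-d\phi_2)=d\theta+(n+\tfrac12)\,d\phi,\qquad ue^{i\phi}=\tfrac14(x+iy)^2. \tag{4.2}$$

**Proposition 4.2.** *Suppose that $H-H(m)=u(e+c\cos\phi)+O(u^2)$ on $Z$, with $c\ge0$. Then $m$ is focus-focus if and only if $|e|<c$, and it is elliptic-elliptic if $|e|>c$. If $|e|<c$ and the system is simple semitoric, then*
$$\Theta=(2n+1)\arccos(e/c)-\int_\gamma d\theta .$$
*Along $\gamma$ we have $\dot u=\partial_\phi H$ and $\dot\theta=\partial_LH-b$. If $\partial_LH$ has a limit at the ends of $\gamma$, then this limit is $b$.*

*Proof.* The type of $m$ follows from (4.2) and Lemma 2.1.

Let $f(P)$ vanish near $0$ and equal $n+\frac12$ near $P(m)$. The angle $\theta$ is smooth on $Z$, so $\alpha=d\theta+f(P)\,d\phi$ is admissible by (4.2).

The oriented boundary of $D_-\cap\{u\ge\delta\}$ consists of part of the image of $\gamma$ and an arc in $\{u=\delta\}$. The arc is traversed with increasing $\phi$, and its angular length tends to $2\arccos(e/c)$ as $\delta\to0$. Hence
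$$\int_{D_-}d\alpha=\int_\gamma f\,d\phi+(2n+1)\arccos(e/c).$$
Corollary 4.1 now gives the formula for $\Theta$.

The expressions for $\dot u$ and $\dot\theta$ are Hamilton's equations. The last claim holds because $\int\dot\theta\,dt$ converges. ∎

## 5. The twisting index along families

### 5.1. Hamiltonian-Hopf bifurcations

Rotation numbers in the Hopf normal form were studied by Dullin & Ivanov [DI]. We need the following limit, which involves the polygon.

**Proposition 5.1.** *Let $H_t$ be a smooth family of invariant functions. Let $t\to t_0$ through values for which $(L,H_t)$ is simple semitoric and $m$ is focus-focus. If $m$ is a Hopf minimum of $H_{t_0}$, then $\Theta\to0$. Moreover, for $t$ near $t_0$, the action is free on $\{L=\lambda,\ H_t<H_t(m)\}$.*

*For a Hopf maximum, $\Theta\to(2n+1)\pi$ and the action is free on $\{L=\lambda,\ H_t>H_t(m)\}$.*

*Proof.* Consider a minimum, and fix an admissible $\alpha$ equal to $d\psi$ near $m$ in the chart of Definition 2.3. After a rotation of the real plane depending smoothly on $t$,
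$$h_t=\tfrac12(k_ty^2-\delta^2x^2)+O(r^4),$$
where $k_t\to k>0$ and $\delta=\delta(t)\to0^+$. The rescaled functions $\tilde h_t(\xi,\eta)=\delta^{-4}h_t(\delta\xi,\delta^2\eta)$ converge in $C^\infty_{\mathrm{loc}}$ to
$$\tilde h=\tfrac12(k\eta^2-\xi^2)+c\xi^4,\qquad c>0 .$$

Choose a closed disc $\mathbb D$ centered at $0$ with $\tilde h>0$ on $\partial\mathbb D$. Then $\tilde h_t>0$ on $\partial\mathbb D$ for $t$ near $t_0$. The set $\{L=\lambda,\ H_t<H_t(m)\}$ and the curve $\gamma$ are connected and accumulate at $m$. So their images in the reduced space lie in the image of $\mathbb D$, which shrinks to $m$. The action is free there and $d\alpha=0$. Corollary 4.1 gives $\Theta=-\int_\gamma\alpha$.

The only critical point of $\tilde h$ on its zero set is the origin, and it is non-degenerate. Hence the zero sets of the $\tilde h_t$ in $\mathbb D$ have uniformly bounded length, and on them
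$$|\nabla\tilde h_t|\ge c'(\xi^2+\eta^2)^{1/2}$$
for a fixed $c'>0$. In the coordinates $(\xi,\eta)$ the reduced flow has speed $\delta|\nabla\tilde h_t|$. By Lemma 2.1, the value of $\alpha$ on $\dot\gamma$ is $O(\delta^2(\xi^2+\eta^2))$. It follows that $\int_\gamma\alpha=O(\delta)$.

For a maximum, apply the same estimates to $-h_t$ and use Corollary 4.1(2). ∎

*Proof of Theorem 1.3.* Suppose that a point $x\ne m$ of $L^{-1}(\lambda)$ has nontrivial stabilizer. It never lies in the focus-focus fiber, so $H_t(x)-H_t(m)$ has constant sign on $]t^-,t^+[$. This contradicts Proposition 5.1 at one of the two ends. So the action on $L^{-1}(\lambda)\setminus\{m\}$ is free, and all of Corollary 4.1 applies.

To prove continuity, fix $\alpha$. The integral $\int_{D_-}d\alpha$ is continuous in $t$ by dominated convergence.

By the Morse lemma with parameters, the part of the reduced curve $\gamma$ in $\{r<\delta\}$ has length $O(\delta)$ and speed at least a constant times $r$, locally uniformly in $t$. By Lemma 2.1 it contributes $O(\delta^2)$ to $\int_\gamma\alpha$. The remaining part lies on a regular level set and varies continuously with $t$. So $\Theta$ is continuous.

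By Proposition 5.1, $\Theta$ therefore takes every value strictly between $0$ and $(2n+1)\pi$. Finally, $\kappa^\Delta-a_-^\Delta=\lfloor\Theta/2\pi\rfloor$, and this integer is determined by the twisting index invariant. ∎

### 5.2. Deformations with a fixed polygon

We deform the symplectic form while keeping $F$ fixed, and then apply Moser's argument. The construction is modeled on the gluing in [V1] and, for the heights, on Symington's nodal slide [Sy].

**Lemma 5.2.** *Let $m$ be a focus-focus point of a simple semitoric system, and let $U\subset\mathbb C$ be a sufficiently small disc around $0$. Let $g\in C_c^\infty(U)$ satisfy $\partial_jg>-1$. Then there is a smooth family $(L,H_t)$, $0\le t\le1$, of simple semitoric systems on $(M,\omega)$ with $H_0=H$ and with the same polygon $\Delta$.*

*At $m$, the height increases by $tg(0)/2\pi$ and $S^\Delta$ increases by $t(g-g(0))$. The data at the other focus-focus points do not change.*

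*Proof.* Choose a section of $\Phi$ over $U$ through a regular point of the fiber of $m$. Move it by the circle action and by the flow of $J$ for times $|\tau|<1$. For small $U$, this embeds $U\times\mathbb S^1\times\,]-1,1[$ in $\Phi^{-1}(U)$, away from the singular points.

Let $\chi$ have compact support in $]-1,1[$, with $0\le\chi\le1$ and $\int\chi=1$. Extend $\beta=\chi(\tau)\,d\tau$ by zero to $\Phi^{-1}(U)$. Put $G=g\circ\Phi$ and
$$\omega_t=\omega+t\,d(G\beta)=\omega+t\,dG\wedge\beta .$$
With $\mathcal X_L$ and $\mathcal X_J$ defined by $\omega$, we have
$$\iota_{\mathcal X_L}\omega_t=-dL,\qquad \iota_{\mathcal X_J}\omega_t=-\bigl(1+t\beta(\mathcal X_J)\,\partial_jg\bigr)dJ-t\beta(\mathcal X_J)\,\partial_lg\;dL .$$
The coefficient of $dJ$ never vanishes. So $\omega_t$ maps the tangent plane of each fiber isomorphically onto its annihilator at regular points, and $\omega_t$ is symplectic. Since $\omega_t=\omega$ near all singular points, $(M,\omega_t,F)$ is simple semitoric, with the same normal form at $m$.

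The form $\beta$ has integral $1$ over each closed trajectory of $\mu$ in $\Phi^{-1}(U)$. The action of $\omega_t$ along these cycles is therefore $\mu+tG/2\pi$, which equals $\mu$ outside $\Phi^{-1}(U)$. This gives the stated invariants.

Define the compactly supported field $Y_t$ by $\iota_{Y_t}\omega_t=-G\beta$. Its flow satisfies $\varphi_t^*\omega_t=\omega$. It preserves $L$, because $dL(Y_t)=-G\beta(\mathcal X_L)=0$. Take $H_t=H\circ\varphi_t$. ∎

*Proof of Theorem 1.5.* Call two systems *equivalent* if they are isomorphic to the ends of a family as in the statement. This relation is transitive. Indeed, we can pull a second family back by the symplectomorphism of an isomorphism, interpolate linearly between $H$ and $f(L,H)$, and concatenate after reparametrizing.

Every formal series $cl+c'j+\cdots$ with $c'\ge0$ is the Taylor series of a function $g$ allowed in Lemma 5.2. To see this, use Borel's lemma to realize the terms of order at least two by a function $g_2$. Let $\zeta$ be smooth, bounded and nondecreasing, with $\zeta(x)=x$ near $0$. Let $\chi\geq0$ be a cutoff function equal to $1$ near $0$. Put
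$$g(z)=\chi(|z|/\delta)\left(\delta^2\zeta\!\left(\frac{cl+c'j}{\delta^2}\right)+g_2(z)\right).$$
This function has the required Taylor series. Also $\partial_jg\ge-C\delta$ with $C$ independent of $\delta$, so it is allowed for small $\delta$.

Now take two systems with the same $\Delta$ and the same heights. At each focus-focus point, deform the system whose $\partial_jS^\Delta(0)$ is smaller (either one if they are equal) until the two Taylor series agree. By Theorem 3.1 the resulting systems are isomorphic. So the original systems are equivalent.

For a fixed polygon, equivalence thus descends to the open box of possible heights. Lemma 5.2, applied to small multiples of a bump function, shows that each class is open in this box. The box is connected, so there is only one class. ∎

## 6. Explicit families

In all the examples below, the circle acts freely outside its fixed set.

**Lemma 6.1.** *Let $B(P)$ be a product of one or two factors of the form $P-a$ and one or two factors of the form $a-P$. Consider the interval on which all factors are positive.*

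1. *We have $(\sqrt B)''<0$. If there are four factors and $B$ is not a square, then $(\sqrt B)''<-2$.*
2. *If $|A''|<-|c|(\sqrt B)''$, then every critical point of $A(P)+c\sqrt B\cos\phi$ has definite Hessian. A pole of the reduced sphere at which $B$ has a simple zero is not critical.*

*Proof.* Let $\xi_1,\xi_2$ and $\eta_1,\eta_2$ be the reciprocals of the factors of the two kinds, with $0$ for a missing factor. Then
$$(\sqrt B)''=-\tfrac14\sqrt B\,\bigl[(\xi_1-\xi_2)^2+(\eta_1-\eta_2)^2+2(\xi_1+\xi_2)(\eta_1+\eta_2)\bigr].$$
With four factors, $(\xi_1+\xi_2)(\eta_1+\eta_2)\ge4/\sqrt B$. This proves item 1.

At a critical point $\cos\phi=\pm1$. The Hessian is diagonal with entries $A''\pm c(\sqrt B)''$ and $\mp c\sqrt B$, which have the same sign. At a pole as in item 2, $\sqrt B\,e^{i\phi}$ is a local coordinate and $dA=0$. ∎

### 6.1. The generalized coupled angular momenta

*Proof of Theorem 1.2.* Rotating the first sphere by $\pi$ about its vertical axis, we may assume $t_3\ge0$. We also multiply $H$ by $R_1R_2$, which gives an isomorphic system.

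Let $\theta_1,\theta_2$ be the longitudes. Put $P=R_1(1+z_1)$, $\theta=\theta_2$ and $\phi=\theta_1-\theta_2$. Then $m_1$ is as in Section 4.2, with $n=0$, $u=R_1(1-z_1)$ and $u+l=R_2(1+z_2)$. We have
$$\begin{aligned}H-H(m_1)={}&(t_4-t_1)R_2u+(t_4+t_2)R_1(u+l)-t_4u(u+l)\\&+t_3\sqrt{u(u+l)(2R_1-u)(2R_2-u-l)}\,\cos\phi .\end{aligned} \tag{6.1}$$
At $l=0$ this equals
$$u\Bigl(e_1-t_4u+t_3\sqrt{(2R_1-u)(2R_2-u)}\cos\phi\Bigr).$$
By Proposition 4.2, $m_1$ is focus-focus exactly when $d_1>0$, and it is elliptic-elliptic when $d_1<0$.

Rotating both spheres by $\pi$ about their $x$-axes exchanges $m_1$ and $m_2$ and changes the signs of $L$, $t_1$ and $t_2$. By Corollary 4.1(1), the claims about $m_2$ therefore follow from those about $m_1$.

Suppose that $t_3\ne0$ and $|t_4|\le t_3$. The quartic under the root in (6.1) is not a square, since $R_1\ne R_2$. So Lemma 6.1 applies on every level, with $A''=-2t_4$. Criterion (C3) applies at $\mathcal N\times\mathcal N$ and $\mathcal S\times\mathcal S$. Together with (C1), this proves the sufficient condition in the statement.

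It remains to compute $\Theta_1$ when $d_1>0$. Put
$$\delta=R_2-R_1,\qquad E=e_1-2R_2t_4,\qquad v=\frac1{2R_2-u},\qquad Q(v)=t_3^2(1-2\delta v)-(Ev+t_4)^2 .$$
On $\gamma$, the last term of (6.1) equals $-u(e_1-t_4u)$. Differentiating (6.1) gives, along $\gamma$,
$$\partial_LH=(t_4+t_2)R_1-\tfrac12e_1+\tfrac12Euv,\qquad \dot v^2=u^2v^2Q(v).$$
By Proposition 4.2, $\dot\theta=\frac12Euv$.

The function $Q$ is concave. At $v_0=1/(2R_2)$ it equals $v_0^2d_1>0$, and $Q(1/(2\delta))\le0$. So $Q$ has a unique root $v_1>v_0$, and $Q'(v_1)<0$. Along $\gamma$, the variable $v$ rises from $v_0$ to $v_1$ and then returns. Hence
$$\int_\gamma d\theta=E\int_{v_0}^{v_1}\frac{dv}{\sqrt Q}.$$

The function $\zeta=-\frac12Q'+iE\sqrt Q$ satisfies $\zeta'=-iE\zeta/\sqrt Q$. It avoids $]-\infty,0]$ and is positive at $v_1$. The integral therefore equals the principal argument $\operatorname{Arg}\zeta(v_0)$. We have
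$$\zeta(v_0)=\delta t_3^2+EW,\qquad\text{where}\quad W=\frac{e_1+i\sqrt{d_1}}{2R_2},\qquad |W|^2=\frac{R_1t_3^2}{R_2}.$$
The arccosine in Proposition 4.2 is $\operatorname{Arg}W$. Thus
$$\Theta_1=\operatorname{Arg}W-\operatorname{Arg}(\delta t_3^2+EW)=\operatorname{Arg}\bigl(\delta t_3^2W+E|W|^2\bigr).$$
The last equality clearly holds modulo $2\pi$. It holds exactly because, for fixed $W$, both sides are continuous in $E\in\mathbb R$ and they agree at $E=0$.

Finally, $\delta t_3^2W+E|W|^2$ is a positive multiple of
$$(R_1+R_2)e_1-4R_1R_2t_4+i\delta\sqrt{d_1}.$$
This gives the formula for $\Theta_1$. The indices follow from $0<\Theta_1<\pi$ and $-\pi<\Theta_2<0$. ∎

**Remark 6.2.** The family of [AHP] has $(R_1,R_2)=(1,2)$ and $(t_1,t_2,t_3,t_4)=(1-s,\,s,\,2s(1-s),\,0)$. For it, Theorem 1.2 gives
$$\Theta_1-\frac\pi2=\arctan\frac{6-9s}{\sqrt{-4+12s+23s^2-64s^3+32s^4}},$$
which is the coefficient of $l$ in [AHP, Theorem 1.4]. The labels are $(0,-1)$ on the trapezoid with vertices $(\pm3,-1)$, $(\pm1,1)$ and upward cuts. The shear $(x,y)\mapsto(x,y-x)$ turns this into the polygon and the labels $(-1,-2)$ of [AHP, Theorem 1.3].

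### 6.2. Systems with prescribed twisting index

*Proof of Theorem 1.4.* (1) The function $H$ is smooth, because $P+B>0$ on $\Delta_0$. With $Y=\sqrt{B/P}\,e^{i\phi}$ we have
$$H=\frac{2\operatorname{Re}Y-g(L)|Y|^2}{1+|Y|^2}.$$
On each level of $L$ we have $\partial_P\log(B/P)<0$, and the zero of $B$ at the top is simple except at the points $m_r$. So $Y$ identifies each reduced space, and each of the two fixed spheres, with the Riemann sphere. The identification is a diffeomorphism away from the $m_r$.

Under stereographic projection, $H$ becomes a nonconstant affine function on the round sphere. Such a function has one maximum and one minimum, both non-degenerate, and no other critical point. So (C1) and (C2) apply. At $m_r$, Proposition 4.2 applies with $e=0$, $c>0$ and $n=n_0-r$. The system is therefore simple semitoric, with focus-focus points $m_1,\dots,m_N$.

There are no other fixed points between the two fixed spheres. With upward cuts, the lower boundary of the polygon is thus a single edge, which we may take to be horizontal by Corollary 4.1(3). The slices have length $\min_k\rho_k$, so this polygon is $\Delta_0$.

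On $\gamma$ we have $\cos\phi=0$, and $P$ runs twice through $[0,\rho_r(\lambda_r)[$. Moreover
$$\dot\theta=-\frac{g'(\lambda_r)B}{P+B},\qquad |\dot P|=\frac{2\sqrt{PB}}{P+B}.$$
Proposition 4.2 gives the stated formula. The integral in it is positive. By Hermite interpolation, the numbers $g'(\lambda_r)$ can be prescribed freely with $\deg g<2N$.

(2) We use the coordinates of Section 6.1, without rescaling $H$. The system is simple semitoric by Lemma 6.1 with $A''=0$, by (C1) and (C3), and by Proposition 4.2 with $e=0$. On the homoclinic orbit of $m_1$ we have $\cos\phi=0$ and
$$\dot\theta=-g'(-1)\,u,\qquad |\dot u|=\tfrac12u\sqrt{(2-u)(4-u)} .$$
Therefore
$$\Theta_1=\frac\pi2+4g'(-1)\int_0^2\frac{du}{\sqrt{(2-u)(4-u)}}=\frac\pi2+8\ln(1+\sqrt2)\,g'(-1).$$
The rotation exchanging $m_1$ and $m_2$ replaces $g(L)$ by $-g(-L)$, and Corollary 4.1(1) gives $\Theta_2$. A cubic $g$ suffices to prescribe $g'(\pm1)$.

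(3) Lemma 6.1 applies on every reduced space and on the two fixed spheres. So all singular points other than $m=m_1$ are non-degenerate and elliptic. On $Z$ we have $u=1-P$ and
$$H_s-H_s(m)=u\bigl(s+\sqrt{1-u}\cos\phi\bigr).$$
By (4.2),
$$h_s=\tfrac14\bigl((s+1)x^2+(s-1)y^2\bigr)-\tfrac1{32}(x^4-y^4)+O(r^6).$$
Thus $m$ is focus-focus for $|s|<1$, a Hopf minimum at $s=1$, and a Hopf maximum at $s=-1$.

On $\gamma$ we have $\operatorname{Re}X=-su$, and so
$$\partial_LH_s=\frac{2n+1}{2u}\operatorname{Re}X=-\left(n+\tfrac12\right)s .$$
This is constant, so it equals $b$ and $\dot\theta=0$. Proposition 4.2 gives $\Theta=(2n+1)\arccos s$. ∎
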